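# The Arnold conjecture for measured foliations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study Hamiltonian flows on a compact foliated space with symplectic leaves and an invariant transverse measure. We prove that the measure of the set of contractible 1-periodic orbits of a nondegenerate Hamiltonian is at least the sum of the $L^2$ Betti numbers of the foliation. This extends both the Arnold inequalities of Floer theory and the weak Morse inequalities for measured foliations.

The leaves are assumed to be strongly semipositive, which is automatic up to dimension four. We also assume that approximate fixed points do not form unbounded clusters, which holds whenever the fixed points are isolated. No amenability is required. As an application, we obtain a sharp lower bound for the intensity of the periodic orbits of stationary random Hamiltonians on covering spaces.

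## 1 Introduction

The Morse inequalities have been extended in two quite different directions, and our purpose is to bring the two together.

In the first, critical points are replaced by periodic orbits. Arnold conjectured that a nondegenerate Hamiltonian on a closed symplectic manifold has at least as many contractible 1-periodic orbits as the sum of the Betti numbers. This was proved by Floer [F] for monotone manifolds, by Hofer and Salamon [HS] for semipositive ones, and by Fukaya–Ono [FO] and Liu–Tian [LT] in general.

In the second, the manifold is replaced by a foliation with an invariant transverse measure $\nu$. Counting is replaced by integration against $\nu$, and the Betti numbers by Connes' real numbers $\beta_k$ [C]. The Morse inequalities in this setting are due to Connes and Fack [CF].

When the leaves are symplectic, the natural common extension is the inequality
$$
\nu(\mathcal P)\ \ge\ \sum_k\beta_k , \tag{1}
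$$
where $\mathcal P$ is the set of contractible 1-periodic orbits of a Hamiltonian which is nondegenerate on almost every leaf. The Morse inequalities account for small autonomous Hamiltonians, while the Lefschetz theorem of Heitsch and Lazarov [HL1] sees only the alternating sum of the $\beta_k$. To our knowledge, a Floer theory for measured foliations was first considered by Castelvecchi [Ca]. A related probabilistic problem was raised by Pelayo and Rezakhanlou [PR], who treat stationary twist maps of $\mathbb R^{2n}$. We know of no proof of (1) for large Hamiltonians on general measured foliations.

One cannot simply apply Floer theory to each leaf and average. A leaf such as the hyperbolic plane carries functions without critical points, and its large subsets have boundary comparable to their volume. Moreover, $\mathcal P$ may contain degenerate orbits on a null set of leaves, and near these the counts of Floer trajectories need not define bounded operators. We avoid the Floer complex altogether. Instead we show that an invertible operator on simplicial chains factors, up to chain homotopy, through the periodic orbits, and we compare von Neumann ranks.

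Section 2 fixes the setting and introduces a condition on the Hamiltonian which we call *confinement*. It holds whenever the fixed points are isolated in their leaves, and therefore for a dense set of Hamiltonians on a closed foliated manifold.

Section 3 contains the linear algebra: a rank inequality for unbounded matrices over the Novikov ring. Section 4 supplies these matrices, by carrying out the construction of Piunikhin, Salamon and Schwarz [PSS] along the leaves. The new points there are a compactness lemma and a transversality statement valid on almost every leaf at once.

In Section 5 we prove (1), in a graded form, for confined Hamiltonians and strongly semipositive leaves. Section 6 gives applications. The last section records what is not covered, in particular leaves which are not strongly semipositive.

## 2 Measured symplectic foliations

Throughout, $M$ is a compact metrizable foliated space [MoS] with leaves of dimension $2n\geq 2$, and $\omega$ is a symplectic form along the leaves. Tensors are called smooth if all their leafwise derivatives exist and are continuous on $M$. We fix a smooth leafwise Riemannian metric, with distance $d$. Since $M$ is compact, the leaves are complete and have uniformly bounded geometry.

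### 2.1 Transverse measures and Betti numbers

Let $\nu$ be a holonomy invariant transverse measure, finite on compact transversals. It assigns a measure to each *Borel transversal*, that is, to each Borel set meeting every leaf in a countable set. This measure is preserved by Borel bijections which move points within their leaves. We discard null sets of leaves without comment.

**Definition 2.1.** A *triangulation* of $M$ is a Borel family of smooth triangulations of the leaves, with a uniform bound on the number of simplices meeting a given one, such that the set $K$ of simplices has finite measure. Here simplices are identified with their barycentres.

Orient the simplices in a Borel way. On each leaf $L$, the boundary map $\partial$ is a bounded operator on $\ell^2(K\cap L)$. Let $P_k$ be the orthogonal projection onto the $k$-chains in $\ker\partial\cap\ker\partial^*$, and put
$$
\beta_k=\int_K\langle P_k\sigma,\sigma\rangle\,d\nu(\sigma).
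$$

**Example 2.2 (Foliated manifolds).** Heitsch and Lazarov [HL2] show that an oriented foliation of a closed oriented manifold has a triangulation, and that $\beta_k$ is the von Neumann dimension of the leafwise $L^2$ harmonic $k$-forms. These are Connes' Betti numbers when almost every leaf has trivial holonomy.

**Example 2.3 (Suspensions).** Let $\widetilde V\to V$ be a regular cover of a closed symplectic manifold, with group $\Gamma$. Let $\Gamma$ act continuously on a compact metrizable space $\Omega$, preserving a probability measure and freely almost everywhere. A triangulation of $V$ lifts to $M=(\widetilde V\times\Omega)/\Gamma$. Almost every leaf is a copy of $\widetilde V$, and $\beta_k$ is Atiyah's $L^2$ Betti number $b_k^{(2)}(\widetilde V;\Gamma)$.

**Definition 2.4.** A leaf $L$ is *strongly semipositive* if every $A\in\pi_2(L)$ with $\omega(A)>0$ and $c_1(A)\ge 2-n$ satisfies $c_1(A)\geq0$.

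This holds if $2n\le4$, if $L$ is monotone, or if $\omega$ or $c_1$ vanishes on $\pi_2(L)$.

### 2.2 Hamiltonian flows

Let $H$ be a smooth function on $S^1\times M$. Let $\varphi^t$ be its leafwise Hamiltonian flow, and $\varphi=\varphi^1$. We choose signs so that Floer's equation extends the downward gradient flow of $H$.

Let $\mathcal P$ be the set of fixed points of $\varphi$ whose orbits are contractible in their leaves. A contracting disc lifts to nearby leaves, so $\mathcal P$ is open in the fixed point set, and hence Borel. We call $H$ *nondegenerate on $L$* if $d\varphi-1$ is invertible on $T_xL$ for all $x\in\mathcal P\cap L$. In that case $\mathcal P\cap L$ is closed and discrete in $L$.

Fix an integer $N\geq0$ which divides $c_1(A)$ for all spheres $A$ in almost every leaf. One may always take $N=1$. A nondegenerate orbit has a Conley–Zehnder index $\mu(x)\in\mathbb Z/2N$, normalized to be the Morse index when $H$ is small and autonomous. Let $\mathcal P_j$ be the set of orbits of index $j$.

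**Definition 2.5.** We say that $H$ is *confined on $L$* if, for some $\delta>0$, every connected component of
$$
O_\delta=\{x\in L : d(x,\varphi(x))<\delta\}
$$
is relatively compact in $L$. No uniformity is required, either among components or among leaves.

**Proposition 2.6.** *If every fixed point of $\varphi$ is isolated in its leaf, then $H$ is confined on every leaf.*

*Proof.* Around a fixed point choose a foliated box $D\times T$, with $D$ a closed disc and $T$ compact, such that $\partial D\times T$ contains no fixed point. This is possible because the point is isolated in its own plaque and the fixed point set is closed in $M$.

Finitely many such boxes have interiors covering the fixed point set. Let $U$ be the union of these interiors, and $B$ the union of the sets $\partial D\times T$. By compactness, $O_\delta\subset U\setminus B$ on every leaf when $\delta$ is small. A leafwise path which starts in one of the boxes and avoids $B$ stays in a single plaque of that box. So each component of $O_\delta$ lies in a compact plaque. ∎

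**Proposition 2.7.** *Suppose that $M$ is a closed manifold with a smooth foliation and that $\omega$ is smooth on $M$. Then every $H\in C^\infty(S^1\times M)$ is a $C^\infty$ limit of Hamiltonians which are confined on every leaf and nondegenerate on almost every leaf.*

*Proof.* By Tougeron's theorem [T], for large $r$ there is an algebraic set $W$ of $r$-jets of functions at $0\in\mathbb R^{2n}$, of codimension greater than $\dim M$, such that a germ with jet outside $W$ has at most an isolated critical point at $0$.

Choose functions $f_1,\dots,f_m$ whose leafwise $r$-jets span at every point. Let $\psi_a$ be the time-one map of $f_a=\sum a_if_i$. Then $\varphi_a=\varphi\circ\psi_a$ is generated by $H+\chi(t)\,f_a\circ(\varphi^{t})^{-1}$, where $\chi$ is a bump function on $(0,1)$ with integral one.

In a foliated Darboux chart around a fixed point of $\varphi$, write $\varphi_a(x,y)=(g_{a,y}(x),y')$. Choose a Lagrangian complement to the diagonal of $\mathbb R^{2n}\times\mathbb R^{2n}$ which is also transverse to the graph of $d\varphi$ at that point. On a smaller chart, and for small $a$, the graph of $g_{a,y}$ is then the graph of a differential $dS_{a,y}$ over the diagonal. Fixed points of $g_{a,y}$ correspond to critical points of $S_{a,y}$.

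By the choice of the $f_i$, the $(r-1)$-jet of $dS_{a,y}$ at a given point is a submersive function of $a$. A dimension count shows that, for almost every small $a$, the set $W$ is avoided for all $(x,y)$. For each $y$, Sard's theorem shows that $S_{a,y}$ is Morse for almost every $a$. By Fubini's theorem, for almost every $a$ it is Morse for $\nu$-almost every $y$.

Finitely many such charts contain all the fixed points of $\varphi_a$ for small $a$. Now apply Proposition 2.6. ∎

## 3 Linear algebra along the leaves

Von Neumann ranks for measured equivalence relations are a standard tool [FM], [Ga]. We need a version which allows unbounded coefficients and Novikov variables whose exponents vary from leaf to leaf.

Let $\Lambda$ be the ring of formal sums $\sum a_iT^{\lambda_i}$, with $a_i\in\mathbb R$, $\lambda_i\geq0$ and $\lambda_i\to\infty$.

**Definition 3.1.** Let $Y,Y'$ be Borel transversals. A *matrix* $A:Y\to Y'$ assigns, in a Borel way, an element $A(y',y)\in\Lambda$ to each pair of points on the same leaf. It is *locally finite* if, for every $E$, each row and each column has only finitely many entries which are nonzero modulo $T^E$.

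**Proposition 3.2.** *Let $\Phi:K\to Y$, $\Psi:Y\to K$ and $h,h',\Theta_+:K\to K$ be locally finite matrices, with $\Theta_+$ divisible by $T^\hbar$ for some $\hbar>0$. Suppose that, for some $b\geq0$, the identity*
$$
T^b(1+\Theta_+)=\Psi\Phi+\partial h+h'\partial \tag{2}
$$
*holds in all columns outside a set of measure at most $\varepsilon$. Let $I$ be a set of degrees. Let $Y_I\subset Y$ be a Borel set containing every $y$ such that $\Phi(y,\sigma)\ne0$ for some $\sigma$ with $\dim\sigma\in I$. Then*
$$
\sum_{k\in I}\beta_k\le\nu(Y_I)+\varepsilon .
$$

*Proof.* Fix $E>b$ and work modulo $T^E$.

We first represent $\Lambda/T^E$ by operators. Let $G_L\subset\mathbb R$ be the countable group generated by $b$ and all the exponents occurring on the leaf $L$. On $(K\sqcup Y)\times[0,E)$, declare $(y,s)$ and $(y',s')$ equivalent if $y,y'$ lie on one leaf $L$ and $s-s'\in G_L$. This is a countable Borel equivalence relation. It is generated by Borel partial bijections of the form $(y,s)\mapsto(g(y),s+\lambda(y))$, so it preserves the product of $\nu$ with Lebesgue measure.

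Its von Neumann algebra consists of the bounded measurable fields of operators on the $\ell^2$ spaces of the classes. The trace is the integral of the diagonal entries. Write $\operatorname{rk}A$ for the trace of the range projection of $A$. The rank is subadditive, and $\operatorname{rk}AB\le\min(\operatorname{rk}A,\operatorname{rk}B)$. An operator whose nonzero rows, or whose nonzero columns, are indexed by $S\times[0,E)$ has rank at most $E\nu(S)$.

Let $T^\lambda$ act by $s\mapsto s+\lambda$, with value zero when $s+\lambda\geq E$. This action respects products.

Next we make the matrices bounded. The *norm* of a row or column is the sum of the absolute values of all its coefficients with exponent less than $E$. It is finite for a locally finite matrix $A$. Let $A^{(m)}$ be obtained from $A$ by replacing with zero all rows and columns of norm greater than $m$. By Schur's test, $A^{(m)}$ defines an operator of norm at most $m$.

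A given column of (2) involves only finitely many entries of the various matrices, so it is unaffected by this truncation once $m$ is large. Since $\nu(K)<\infty$, the affected columns form a set of measure $\varepsilon_m\to0$. Hence
$$
T^b(1+\Theta_+^{(m)})=\Psi^{(m)}\Phi^{(m)}+\partial h^{(m)}+h'^{(m)}\partial+\Delta,
$$
where $\Delta$ is bounded and $\operatorname{rk}\Delta\le E(\varepsilon+\varepsilon_m)$.

Finally, multiply on both sides by $P=\sum_{k\in I}P_k$. This projection commutes with each $T^\lambda$, and $P\partial=\partial P=0$. We obtain
$$
T^bP\,\bigl(1+P\Theta_+^{(m)}P\bigr)=P\Psi^{(m)}\Phi^{(m)}P+P\Delta P .
$$
The operator $P\Theta_+^{(m)}P$ increases $s$ by at least $\hbar$, so it is nilpotent. The left side therefore has the same rank as $T^bP$, namely $(E-b)\sum_{k\in I}\beta_k$. The nonzero rows of $\Phi^{(m)}P$ are indexed by $Y_I\times[0,E)$. Thus
$$
(E-b)\sum_{k\in I}\beta_k\le E\,\bigl(\nu(Y_I)+\varepsilon+\varepsilon_m\bigr).
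$$
Let $m\to\infty$, divide by $E$, and let $E\to\infty$. ∎

## 4 Floer's equation along the leaves

In this section we consider only leaves which are strongly semipositive and on which $H$ is nondegenerate and confined.

We use the standard local theory of Floer's equation: Fredholm theory, compactness for curves in a fixed compact set, gluing, and coherent orientations. References are [HS], [FHS], [FH], [PSS] and [MS, Chapters 6, 8 and 12]. These results concern only a neighbourhood of a compact subset of the target. They therefore apply in a leaf once the curves are known to stay in such a subset.

### 4.1 The equations

Let $D_\pm$ be discs with centres $z_\pm$. Besides the cylinder $\mathbb R\times S^1$, with coordinates $(s,t)$, we use the surfaces
$$
Z_-=D_-\cup([0,\infty)\times S^1),\qquad Z_+=((-\infty,0]\times S^1)\cup D_+,
$$
$$
Z_R=D_-\cup([-R-1,R+1]\times S^1)\cup D_+\qquad(R\geq0).
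$$

A choice of *data* consists of the following, all defined on the whole of $M$:

- $\omega$-compatible leafwise almost complex structures $J_t$, for $t\in S^1$, used on all the cylindrical parts;
- such structures $J_z$, for $z\in D_\pm$, which equal $J_t$ in a collar of $\partial D_\pm$;
- 1-forms $\kappa_\pm$ on $D_\pm$ with values in the smooth functions on $M$, vanishing in that collar.

We take the data close to $(J^0,0)$, where $J^0$ is a fixed structure independent of $t$ and $z$.

Let $\rho$ be a smooth nondecreasing function which vanishes near $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Define a Hamiltonian-valued 1-form $\mathcal K$ on each surface. It equals $\kappa_\pm$ on $D_\pm$. On the cylindrical parts of $\mathbb R\times S^1$, $Z_-$, $Z_+$ and $Z_R$ it equals $H\,dt$ multiplied by
$$
1,\qquad \rho(s),\qquad\rho(-s),\qquad\rho(R)\rho(R+1+s)\rho(R+1-s),
$$
respectively. A *solution* is a map $u$ of finite energy from one of these surfaces to a leaf, satisfying
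$$
(du-X_{\mathcal K})^{0,1}=0 .
$$
On the cylinder we consider only solutions consisting of contractible loops.

The energy of $u$ differs from its *topological energy* $a(u)$ by the integral of the curvature of $\mathcal K$ [MS, §8.1]. Since $M$ is compact, this difference is bounded by a constant $c$, independent of the leaf and of $R$. In particular $a(u)\geq-c$. The quantity $a$ is additive under gluing and bubbling. On $Z_R$ it is the symplectic area.

### 4.2 Compactness

**Lemma 4.1.** *For every compact $S\subset L$ and every $E$, there is a compact $S'\subset L$ containing all solutions of energy at most $E$ which meet $S$. The set $S'$ is independent of $R$.*

*Proof.* Cut the domain into the discs $D_\pm$ and annuli of length at most one.

Over a fixed enlargement of any piece, the graph of $u$ is pseudoholomorphic for a tamed almost complex structure of uniformly bounded geometry, and has area at most $E+C$. By the monotonicity lemma [Si], a ball of small fixed radius centred on the graph of the piece contains a definite amount of this area. The piece is connected, so its image has diameter at most $C'(1+E)$.

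Let $\delta$ be as in Definition 2.5. Call an annulus *good* if $\mathcal K=H\,dt$ on its neighbourhood of width one and the energy on that neighbourhood is less than $\epsilon_0$. For small $\epsilon_0$, the mean value inequality makes $|\partial_su|$ uniformly small on a good annulus. Hence $|\partial_tu-X_H|$ is small too.

It follows that the path $t\mapsto(\varphi^t)^{-1}u(s,t)$ is short. Its endpoints are $u(s,0)$ and $\varphi^{-1}u(s,0)$. So, for a suitable $\epsilon_0$, we have $u(s,0)\in O_{\delta/2}$ on every good annulus.

The number of pieces which are not good is bounded in terms of $E/\epsilon_0$. Along a string of consecutive good annuli, the path $u(s,0)$ stays in a single component of $O_\delta$. The image of the string stays within $C'(1+E)$ of that component.

A compact subset of $L$ meets $\overline{O_{\delta/2}}$ in a compact subset of $O_\delta$. This subset is covered by finitely many components of $O_\delta$, each relatively compact. Starting from $S$, we may therefore cross one piece, or one good string, at the cost of enlarging our compact set in a way independent of $u$. A bounded number of such steps exhausts the domain. ∎

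In particular, each solution has relatively compact image in its leaf, and converges at each cylindrical end to an orbit in $\mathcal P$.

### 4.3 Transversality

For a simplex $\tau$, let $\tau^*$ be its dual cell, a union of simplices of the barycentric subdivision. Orient it so that $\tau\cdot\tau^*=1$.

We call the data *regular on $L$* if the following spaces are cut out transversally in $L$:

- the spaces of cylinders which depend on $s$;
- the spaces of simple spheres for the families $J_t$ and $J_z$, with or without the condition of meeting a periodic orbit;
- the spaces of solutions on $Z_\pm$, on $Z_0$, and on the family $Z_R$, possibly with simple bubble trees attached, and with the marked points constrained to open simplices of the barycentric subdivision.

On each leaf this is a countable list of Fredholm problems. The usual Baire category argument gives regular data for one leaf at a time. We need a single choice which works for almost all leaves.

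**Lemma 4.2.** *Every neighbourhood of $(J^0,0)$ contains data which are regular on almost every leaf.*

*Proof.* A compact subset of a leaf is embedded in $M$, so a variation of the data near it extends to $M$. The usual proofs of universal transversality therefore apply. They use variations of $\kappa_\pm$ for solutions containing a disc, regular points for cylinders [FHS], and injective points for simple spheres [MS]. Thus, at any point of one of the listed spaces, variations of the data span the cokernel of the linearized problem.

The data near $(J^0,0)$ are parametrized by an open set in a separable Fréchet space. Choose a dense sequence $Y_i$ in this space. Choose $\epsilon_i>0$ decreasing so fast that, for every $q\in Q=(-1,1)^{\mathbb N}$, the sum $\sum q_i\epsilon_iY_i$ converges and lies in the given neighbourhood. Give $Q$ the product probability measure.

Fix a leaf, one of the listed problems, and a solution $u^0$ for a parameter $q^0$. Finitely many directions $Y_1,\dots,Y_m$ span the cokernel at $(q^0,u^0)$. They continue to do so on a neighbourhood $\mathcal U$ of this pair.

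Fix the coordinates $q_i$ with $i>m$. The solutions in $\mathcal U$ then form a smooth finite-dimensional manifold mapping to $(-1,1)^m$. The solutions which are not transverse are critical points of this map. By the theorems of Sard and Fubini, the parameters admitting such a solution in $\mathcal U$ form a null set. Countably many sets $\mathcal U$ suffice. So, for each leaf, almost every $q$ is regular.

The pairs $(q,\sigma)\in Q\times K$ such that $q$ is not regular on the leaf of $\sigma$ form an analytic set. Indeed, this set is the projection of a Borel set of triples consisting of $q$, $\sigma$ and a non-transverse solution. It is therefore measurable. A second application of Fubini's theorem shows that almost every $q$ is regular on almost every leaf. ∎

### 4.4 The factorization

Fix data as in Lemma 4.2. Orient the determinant lines of the orbits in a Borel way. Call a constrained solution *rigid* if its moduli space has dimension zero, and count rigid solutions with their usual signs, as follows.

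- $\Phi(x,\sigma)$ counts solutions $u$ on $Z_-$ asymptotic to $x$ with $u(z_-)\in\sigma$, with weight $T^{a(u)+c}$.
- $\Psi(\tau,x)$ counts solutions $v$ on $Z_+$ asymptotic to $x$ with $v(z_+)\in\tau^*$, with weight $T^{a(v)+c}$.
- $\Theta(\tau,\sigma)$ counts solutions $w$ on $Z_0$ with $w(z_-)\in\sigma$ and $w(z_+)\in\tau^*$, with weight $T^{a(w)+2c}$.
- $h(\tau,\sigma)$ counts pairs $(R,w)$, where $w$ is a solution on $Z_R$ with the same two constraints, again with weight $T^{a(w)+2c}$.

All exponents are nonnegative. The space defining $\Phi(x,\sigma)$ has dimension congruent to $\dim\sigma-\mu(x)$ modulo $2N$. Therefore
$$
\Phi(x,\sigma)\neq0\quad\Longrightarrow\quad\mu(x)\equiv\dim\sigma\pmod{2N}. \tag{3}
$$

**Proposition 4.3.** *These counts define locally finite matrices, and*
$$
\Theta=\Psi\Phi+\partial h+h'\partial, \tag{4}
$$
*after adjusting the signs in $h$, where $h'$ also agrees with $h$ up to signs.*

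*Proof.* Fix a simplex, a dual cell or an orbit. Consider a sequence of constrained solutions incident to it, of bounded energy, in moduli spaces of dimension at most one. By Lemma 4.1 they lie in a compact subset of the leaf. This subset contains finitely many orbits, and a subsequence converges to a broken solution with sphere bubbles.

The almost complex structure depends on at most two parameters. A simple sphere in a class $A$ can therefore occur only if $2n+2c_1(A)-4\geq0$, that is, $c_1(A)\geq2-n$. Strong semipositivity gives $c_1(A)\geq0$.

Consequently, replacing the bubbles by simple ones and deleting repetitions does not raise the expected dimension. A limit containing a bubble thus produces a point of a regular space whose dimension has dropped by at least two, which is impossible. Each nonconstant cylinder in the limit lowers the dimension by at least one. So does each of the following: reaching $R=0$, reaching $R=\infty$, and reaching the boundary of a constraint.

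It follows that the rigid solutions of bounded energy incident to the given object form a compact discrete set, hence a finite one. This proves local finiteness. The rigid solutions form a Borel set which is countable over each pair of indices, so the counts are Borel.

Now consider the one-dimensional spaces of pairs $(R,w)$ with $w(z_-)\in\sigma$, $w(z_+)\in\tau^*$ and a fixed value of $a(w)$. By the same dimension count and the gluing theorem, their ends are exactly the following:

- rigid solutions with $R=0$;
- pairs of rigid solutions on $Z_-$ and $Z_+$ with a common orbit, as $R\to\infty$;
- rigid pairs with $w(z_-)\in\partial\sigma$;
- rigid pairs with $w(z_+)\in\partial\tau^*$.

The contributions of the interior faces of the subdivisions of $\sigma$ and $\tau^*$ cancel. The boundary of a dual cell is given, up to sign, by the transpose of $\partial$. Since $a$ is additive, the four kinds of end contribute $\Theta$, $\Psi\Phi$, $h'\partial$ and $\partial h$. Their signed count is zero, which is (4). ∎

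## 5 The fixed point theorem

It remains to see that $\Theta$ is a power of $T$ times a small perturbation of the identity.

**Theorem 5.1 (Arnold inequalities for measured foliations).** *Let $M$ be a compact triangulated foliated space with a leafwise symplectic form and an invariant transverse measure $\nu$. Suppose that almost every leaf is strongly semipositive, and that $H$ is nondegenerate and confined on almost every leaf. Then, for each $j\in\mathbb Z/2N$,*
$$
\nu(\mathcal P_j)\ \geq\sum_{k\equiv j\ (\mathrm{mod}\ 2N)}\beta_k .
$$
*In particular, $\nu(\mathcal P)\geq\sum_k\beta_k$.*

*Proof.* We first identify the leading term of $\Theta$, and then apply the rank inequality.

**Part I.** On $Z_0$ the Hamiltonian $H$ is absent. For the data $(J^0,0)$, the equation is that of $J^0$-holomorphic spheres.

By bounded geometry and the mean value inequality, there is $\hbar>0$ with the following property. For all data close enough to $(J^0,0)$, a solution on $Z_0$ with $a(w)<\hbar$ lies in a small ball. It is then null-homotopic, so $a(w)=0$. Its energy is bounded by the curvature of $\kappa_\pm$, so it approaches a constant map as the data approach $(J^0,0)$.

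Constant spheres are regular. The implicit function theorem applies to them uniformly, by compactness of $M$. Hence, for each point $p$, there is exactly one solution with $a(w)<\hbar$ and $w(z_-)=p$. Let $\psi(p)=w(z_+)$. The map $\psi$ preserves each leaf, and tends uniformly to the identity as the data tend to $(J^0,0)$. We conclude that
$$
\Theta=T^{2c}(\Theta_0+\Theta_+),\qquad \Theta_0(\tau,\sigma)=\psi(\sigma)\cdot\tau^*,
$$
where $\Theta_+$ is divisible by $T^\hbar$, and $\Theta_0$ relates only simplices of equal dimension.

For a simplex $\sigma$, let $r(\sigma)$ be the least of the distances
$$
d(\partial\sigma,\sigma^*),\qquad d(\sigma,\partial\sigma^*),\qquad d(\sigma,\tau^*)\quad(\tau\ne\sigma,\ \dim\tau=\dim\sigma).
$$
This number is positive. Suppose that $\psi$ moves points by less than $\eta$, where $\eta$ is smaller than the injectivity radius of the leaves. If $r(\sigma)>\eta$, the geodesic homotopy from $\psi$ to the identity does not change any of the intersection numbers $\psi(\sigma)\cdot\tau^*$. The column of $\Theta_0$ at $\sigma$ is then that of the identity matrix.

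**Part II.** Let $\varepsilon>0$. Since $\nu(K)<\infty$, we may choose $\eta$ so small that the simplices with $r(\sigma)\le\eta$ have measure at most $\varepsilon$. By Lemma 4.2, there are data which are regular on almost every leaf and for which $\psi$ moves points by less than $\eta$.

By Proposition 4.3 and Part I, identity (2) holds with $b=2c$ and $Y=\mathcal P$, outside a set of columns of measure at most $\varepsilon$. Let $I$ be the set of degrees congruent to $j$. By (3), we may take $Y_I=\mathcal P_j$. Proposition 3.2 gives
$$
\sum_{k\in I}\beta_k\le\nu(\mathcal P_j)+\varepsilon .
$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

The theorem also has a consequence for degenerate Hamiltonians.

**Corollary 5.2.** *Let $M$ be as in Theorem 5.1, with some $\beta_k\neq0$. If the fixed points of $\varphi$ are isolated in their leaves, then the leaves meeting $\mathcal P$ do not form a null set.*

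*Proof.* Otherwise $H$ would be vacuously nondegenerate on almost every leaf. It is confined by Proposition 2.6. Theorem 5.1 would then give $0\geq\sum_k\beta_k$. ∎

## 6 Examples

When $M$ is a single closed leaf, confinement is automatic and we recover the classical Arnold inequalities for strongly semipositive manifolds. We turn to cases in which the leaves may be noncompact.

**Example 6.1 (Regular Poisson manifolds).** Let $M$ be a closed oriented Poisson manifold of constant rank two or four, with an invariant transverse measure. Every leaf is strongly semipositive. Hence (1) holds for every Hamiltonian whose fixed points are isolated in their leaves and nondegenerate on almost every leaf. The proof of Proposition 2.7 shows that these Hamiltonians are dense. The same is true in any rank if the leaves are monotone, or if $\omega$ or $c_1$ vanishes on their spheres.

**Example 6.2 (Generalized Calabi–Yau manifolds).** A generalized complex structure of constant type has a symplectic foliation with a transverse complex structure [Gu]. If it is defined by a closed pure spinor $e^{B+i\omega}\wedge\Omega$ [Hi], then the lowest component $\Omega$ is closed. So $\Omega\wedge\overline\Omega$ defines an invariant transverse measure, and Theorem 5.1 applies whenever the leaves are strongly semipositive.

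Our next application is probabilistic. In this setting, confinement says that the approximate fixed points do not percolate.

**Corollary 6.3.** *Let $V$ be a closed strongly semipositive symplectic manifold, and $\widetilde V$ a regular cover with group $\Gamma$. Let $H$ be a random Hamiltonian on $S^1\times\widetilde V$ with $\Gamma$-invariant law and deterministic bounds on each of its derivatives, including the zeroth. Suppose that $H$ is almost surely nondegenerate and confined. Then the expected number of contractible 1-periodic orbits starting in a fundamental domain is at least*
$$
\sum_kb_k^{(2)}(\widetilde V;\Gamma).
$$

*Proof.* The Hamiltonians obeying the given bounds form a compact space $\Omega_0$ in the $C^\infty_{\mathrm{loc}}$ topology. Let $\Omega=\Omega_0\times[0,1]^\Gamma$, with the product of the law of $H$ and Lebesgue measures. The second factor makes the action free almost everywhere.

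Evaluation defines a smooth Hamiltonian on the suspension of Example 2.3. For this Hamiltonian, $\nu(\mathcal P)$ is the expectation in the statement. Apply Theorem 5.1. ∎

**Example 6.4 (Sharpness).** Let $V=\Sigma_g\times T^2$ with $g\geq2$, and let $\widetilde V=\mathbb H^2\times T^2$. The $L^2$ Betti numbers are
$$
0,\quad 2g-2,\quad 4g-4,\quad 2g-2,\quad 0 .
$$
Their alternating sum vanishes, so a Lefschetz formula gives no information. Corollary 6.3 gives an intensity of at least $8g-8$.

Now take a cover of $\Sigma_g$ of degree $m$, and a $C^2$-small perfect Morse function on its product with $T^2$. This function has $4\bigl(m(2g-2)+4\bigr)$ critical points, which are its only 1-periodic orbits. Lift it to $\widetilde V$, and choose one of its finitely many $\Gamma$-translates uniformly at random. The result is a stationary, nondegenerate, confined Hamiltonian of intensity $8g-8+16/m$. So the constant $8g-8$ cannot be improved.

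## 7 Remaining questions

Strong semipositivity is used only in Proposition 4.3. We expect that it can be removed by virtual perturbations chosen measurably across the leaves, but we have not carried this out. Proposition 3.2 already allows rational counts.

Confinement is used only through Lemma 4.1, where it prevents a solution from drifting to infinity along a chain of approximate fixed points. We make no claim for Hamiltonians which are not confined.

Finally, the inequality is empty when all the $\beta_k$ vanish. This is the case for the stationary Hamiltonians on $\mathbb R^{2n}$ considered in [PR], where other invariants would be needed.
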